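\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}
\newcommand{\subiso}{\textsc{Subgraph Isomorphism}\xspace}
\newcommand{\cpm}{\textsc{Colorful Perfect Matching}\xspace}
\newcommand{\cnpm}{\textsc{Colorful Near-Perfect Matchings}\xspace}
\newcommand{\exm}{\textsc{Exact Matching}\xspace}
\newcommand{\ccn}{\mathbf{cc}}
\newcommand{\tw}{\mathbf{tw}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
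#1\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par\medskip}

\title{The parameterized complexity of \textsc{Subgraph Isomorphism}\\[0.2cm]
\large (without randomization)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \subiso problem asks whether a graph $G$ contains a copy of a graph $H$. Marx and Pilipczuk classified its parameterizations by 19 parameters of $H$ and $G$, using 11 algorithms and 17 hardness results. One of the algorithms is randomized. It packs a forest $H$ with $k$ components into a forest $G$ by calling the algebraic algorithm for \exm, and they asked whether it has a deterministic counterpart. We give one, with running time $2^{O(k^22^k)}\cdot n^{O(1)}$. As a consequence, the entire classification holds for deterministic algorithms.

The main ingredient is a deterministic fixed-parameter algorithm that finds, in an edge-colored bipartite graph, a perfect matching with at least one edge of each of $k$ colors. The algorithm is combinatorial, and determinants appear only in its analysis.

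We also improve the randomized running time for forests from $2^{O(k\log k)}\cdot n^{O(1)}$ to $2^k\cdot n^{O(1)}$, and show that the base $2$ is optimal under the Set Cover Conjecture. We do not reach this bound deterministically.
\end{abstract}

\tableofcontents

\section{Introduction}

In the \subiso problem we are given graphs $H$ and $G$, and have to decide whether some subgraph of $G$ is isomorphic to $H$. The problem is NP-hard, and stays so when both graphs are disjoint unions of paths. One of its oldest tractable cases is solved by dynamic programming with a bipartite matching computation at every vertex.

\begin{theorem}[\cite{Matula}]\label{thm:matula}
If $H$ and $G$ are trees, then \subiso can be solved in polynomial time.
\end{theorem}

Many other tractable cases are known, and they depend on structural parameters of $H$ and $G$ in different ways. Marx and Pilipczuk~\cite{MP} brought them into one framework. They consider ten graph parameters: the number of vertices, the number of components $\ccn(\cdot)$, maximum degree, treewidth $\tw(\cdot)$, pathwidth, feedback vertex set number, cliquewidth, genus, Hadwiger number, and topological Hadwiger number. A \emph{description} prescribes a running time of the form
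\[
f_1(p_1,\dots,p_a)\cdot n^{f_2(p_{a+1},\dots,p_b)},
\]
where each $p_i$ is one of these parameters of $H$ or of $G$. It may also impose some of five constraints on each graph: being planar, connected, a forest, of maximum degree at most $2$, or of maximum degree at most $3$. There are more than $10^9$ descriptions, and the main theorem of~\cite{MP} accounts for all of them.

\begin{theorem}[{\cite[Theorems 1.7 and 1.10]{MP}}]\label{thm:mp}
There are 11 positive and 17 negative descriptions such that every description is weaker than a positive one or stronger than a negative one. Moreover:
\begin{itemize}[noitemsep]
\item no negative description has a compatible deterministic algorithm, unless $\mathrm{FPT}=\mathrm{W[1]}$;
\item ten of the positive descriptions have compatible deterministic algorithms;
\item the eleventh, which asks for time $f(\ccn(H))\cdot n^{O(1)}$ when $G$ is a forest, has a compatible \emph{randomized} algorithm.
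\end{itemize}
\end{theorem}

The last item is the extension of Theorem~\ref{thm:matula} from trees to forests. The additional components of $H$ put side constraints on the matching step, and in~\cite{MP} these are handled by the randomized algorithm of Mulmuley, Vazirani, and Vazirani~\cite{MVV} for \exm. This is the problem of finding a perfect matching with a prescribed number of red edges, and its derandomization is a long-standing open question. Marx and Pilipczuk asked whether their result on forests has a deterministic version, or whether this subroutine is essential. For deterministic algorithms, the descriptions that are covered only by the last item were thus left unclassified.

\smallskip
\noindent\textbf{Results.} We answer this question and remove randomization from Theorem~\ref{thm:mp}.

\begin{theorem}\label{thm:classification}
For every description $D$, one of the following holds:
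\begin{itemize}[noitemsep]
\item $D$ is weaker than one of the 11 positive descriptions, and there is a \emph{deterministic} algorithm compatible with $D$; or
\item there is no deterministic algorithm compatible with $D$, unless $\mathrm{FPT}=\mathrm{W[1]}$.
\end{itemize}
\end{theorem}

Given Theorem~\ref{thm:mp}, what has to be supplied is the missing algorithm.

\begin{theorem}\label{thm:forest}
If $G$ is a forest and $H$ has $k$ components, then \subiso can be solved deterministically in time $2^{O(k^22^k)}\cdot n^{O(1)}$.
\end{theorem}

The reduction from forests to matchings is that of~\cite{MP}. Our contribution is the algorithm for the matching problem.

\begin{theorem}\label{thm:matching}
Let $G$ be a bipartite multigraph in which some edges are colored, each with one of $k$ colors. In deterministic time $2^{O(k^22^k)}\cdot n^{O(1)}$ one can find a perfect matching of $G$ with at least one edge of every color, or conclude that there is none.
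\end{theorem}

For randomized algorithms we determine the right dependence on $k$. The bound in~\cite{MP} is $2^{O(k\log k)}\cdot n^{O(1)}$.

\begin{theorem}\label{thm:tight}
Let $G$ be a forest and let $H$ have $k$ components.
\begin{enumerate}[label=\textup{(\arabic*)},noitemsep]
\item \subiso can be solved in time $2^k\cdot n^{O(1)}$ and polynomial space by a randomized algorithm with false negatives.
\item Under the Set Cover Conjecture, it cannot be solved in time $(2-\varepsilon)^k\cdot n^{O(1)}$ for any $\varepsilon>0$, even if $G$ is a tree.
\end{enumerate}
\end{theorem}

\smallskip
\noindent\textbf{Earlier work.} The matching problem of Theorem~\ref{thm:matching} is solved in deterministic time $n^{O(k)}$ by guessing one edge of each color. It contains the unweighted version of \textsc{Conjoining Bipartite Matching}, introduced by Sorge et al.~\cite{Sorge}. Randomized fixed-parameter algorithms were found independently by Marx and Pilipczuk~\cite{MP} and by Gutin, Wahlstr\"om, and Yeo~\cite{GWY}; the latter runs in time $2^k\cdot n^{O(1)}$. Gutin, Reidl, Wahlstr\"om, and Zehavi~\cite{GRWZ} gave a deterministic algorithm for finding a perfect matching with at least $k$ colors in a planar graph.

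For \exm itself, Koana, Kumabe, and Otachi~\cite{KKO} note that not even a deterministic fixed-parameter algorithm in the number of red edges is known. Goel~\cite{Goel} recently derived a deterministic $2^{n^{o(1)}}$-time algorithm from newly announced lower bounds for the permanent; this does not give fixed-parameter tractability.

Du~\cite{Du} has announced a deterministic polynomial-time algorithm for bipartite \exm. Through the reductions of~\cite{MP}, such an algorithm would imply Theorems~\ref{thm:classification}--\ref{thm:matching}, with a better dependence on $k$. We do not regard the announcement as established. The later list of solved cases in~\cite{Goel} does not include bipartite graphs. Moreover, the version of~\cite{Du} that we have seen reduces the problem to braces by adding up the sets of red counts attainable in the individual braces. As stated, this step fails on a $6$-cycle with alternating colors. Its attainable counts are $0$ and $3$, its two braces are $4$-cycles, and $\{0,3\}$ is not the sum of two subsets of $\{0,1,2\}$. Nothing in the present paper depends on~\cite{Du}.

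\smallskip
\noindent\textbf{Algorithms.} Theorem~\ref{thm:matching} is proved by induction on $k$, for a more general task: one side of the graph has a spare vertex, and we solve the problem for every choice of the vertex to be left out. We first drop one color and recurse. If the dropped color can be inserted into every matching that comes back, we are done. If not, the failure exposes a cut that every solution crosses with at most $k$ edges, and that splits the edges of the dropped color evenly. This is the step that relies on asking for \emph{at least} one edge of each color.

A solution may have all its colors on one side of the cut. These two cases lead to instances with disjoint sets of colored edges, so they cost only a logarithmic factor overall. In all other cases both sides see fewer than $k$ colors, but the two sides have to agree on the crossing edges, for which there are $n^{O(k)}$ choices. We show that a number of recursive calls depending only on $k$ is enough to reach agreement. The reason is that the choices acceptable to one side form the support of a multilinear form of bounded rank. The algorithm never computes this form. It only makes moves that are bound to change some dimension.

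Several tools are borrowed. The cut comes from the Dulmage--Mendelsohn decomposition~\cite{DM}. The forms are built from symbolic determinants~\cite{Edmonds} by inclusion--exclusion over the colors, as in randomized algorithms such as that of~\cite{GWY}. Bounding the number of relevant elements by the dimension of a tensor space is the idea behind representative sets~\cite{Marx}. Branching on flats through an oracle is related to the work of Huang and Ward~\cite{HW}, and collecting witnesses for a bounded number of rounds is related to the progressive algorithms of Fabia\'nski et al.~\cite{FPST}.

\smallskip
\noindent\textbf{Organization.} Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:matching} proves Theorem~\ref{thm:matching}. Section~\ref{sec:forest} contains both algorithms for forests and derives Theorem~\ref{thm:classification}. The lower bound is proved in Section~\ref{sec:hardness}, and Section~\ref{sec:conclusions} discusses what remains open.

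\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is the size of the input and $[a]=\{1,\dots,a\}$. The parts of a partition may be empty unless we say otherwise.

\subsection{Definitions of problems}

An \emph{embedding} of $H$ into $G$ is an injective map $V(H)\to V(G)$ that sends edges to edges. \subiso asks whether an embedding exists. A randomized algorithm \emph{with false negatives} rejects every no-instance and accepts every yes-instance with probability at least $1/2$.

A \emph{colored graph} is a bipartite multigraph with two specified sides and a set $K$ of colors, in which each edge is uncolored or has one color from $K$. A matching is \emph{colorful} if it has at least one edge of every color in $K$. To \emph{restrict} the graph to $K'\subseteq K$ means to replace $K$ by $K'$ and make the edges of the other colors uncolored; no edge is deleted. \cpm is the problem of finding a colorful perfect matching. Our induction is on the following generalization.

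\defproblem{\cnpm}{A colored graph $G$ with sides $A$ and $B$, where $|B|=|A|+1$.}{For every $w\in B$, find a colorful perfect matching of $G-w$, or report that there is none.}

An instance of \cpm with sides of equal size reduces to this problem by adding an isolated vertex. By a \emph{call} we always mean one use of an algorithm for \cnpm.

\subsection{Notation for problems}

Following~\cite{MP}, a description lists the parameters of the multiplier $f_1$, the parameters of the exponent $f_2$, and the constraints. An algorithm is \emph{compatible} with the description if it achieves the running time, for some computable $f_1$ and $f_2$, on all instances that satisfy the constraints. The eleventh positive description in Theorem~\ref{thm:mp} is
\begin{equation}\label{eq:description}
\begin{array}{|l|l|l|}
\hline
\text{\tiny multiplier}&\text{\tiny exponent}&\text{\tiny constraint}\\
\ccn(H)& &\tw(G)\le 1\\
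\hline
\end{array}
\end{equation}
The relation ``stronger'' is defined in~\cite[Definition 2.3]{MP}, and ``weaker'' is its converse. We need only one property of it: an algorithm compatible with a description yields an algorithm compatible with every weaker description~\cite[Lemma 2.4]{MP}. This transformation uses no randomness.

\subsection{Hubs}\label{sec:hubs}

Let $U$ be a subset of one side of a colored graph $F$. To add a \emph{hub} for $U$, we put a new vertex on the opposite side and join it to each vertex of $U$ by an uncolored edge. Suppose that we add hubs for sets $U_1,\dots,U_j\subseteq V(F)$. The new graph has a colorful perfect matching if and only if there are distinct vertices $u_1\in U_1,\dots,u_j\in U_j$ such that $F-\{u_1,\dots,u_j\}$ has one. The vertices $u_i$ are the partners of the hubs.

\section{Positive results: colorful matchings}\label{sec:matching}

In this section we solve \cnpm. Section~\ref{sec:cut} finds a small balanced cut, and Section~\ref{sec:forms} describes what one side of such a cut can accept. Sections~\ref{sec:one} and~\ref{sec:all} show how to make the two sides agree, first for one solution and then for all choices of the omitted vertex. Section~\ref{sec:recursion} assembles the recursion.

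\subsection{A structural result}\label{sec:cut}

\begin{lemma}\label{lem:cut}
Let $G$ be an instance of \cnpm with a set $K$ of $k\ge1$ colors. Let $c\in K$ be a color that appears on $m_c\ge1$ edges. Suppose that we are given $w\in B$ and a perfect matching $M$ of $G-w$ with an edge of every color in $K\setminus\{c\}$. In polynomial time we can find either a colorful perfect matching of $G-w$, or sets $X\subseteq A$ and $Y\subseteq B$ such that
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item $N(X)\subseteq Y$ and $|Y|=|X|+k$, and
\item each of $G[X\cup Y]$ and $G-(X\cup Y)$ has at most $m_c/2$ edges of color $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a set $M_0\subseteq M$ of $k-1$ edges, one for each color in $K\setminus\{c\}$. Let $G'=G-w-V(M_0)$, so that $M'=M\setminus M_0$ is a perfect matching of $G'$. Direct every edge of $G'$ from $A$ to $B$, and add a reverse arc for every edge of $M'$. Number the strong components of this digraph as $S_1,\dots,S_p$, so that every arc from $S_i$ to $S_j$ has $j\le i$. The two ends of an edge of $M'$ lie in the same component. Hence each $S_i$ has equally many vertices in $A$ and in $B$.

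Suppose that an edge $e=ab$ of color $c$, with $a\in A$, has both ends in one component. If $e\notin M'$, then $e$ and a directed path from $b$ to $a$ form an $M'$-alternating cycle, and we switch $M'$ along it. Whether or not $e\in M'$, we thus get a perfect matching of $G'$ that contains $e$. Together with $M_0$ it is a colorful perfect matching of $G-w$.

Suppose now that there is no such edge. Put $\lev(v)=i$ for $v\in S_i$. Give level $0$ to the $k$ vertices of $B\setminus V(G')$, and level $p+1$ to the vertices of $A\setminus V(G')$. Every edge $ab$ of $G$ with $a\in A$ then satisfies $\lev(b)\le\lev(a)$, and the inequality is strict if the edge has color $c$.

Let $t$ be the smallest integer such that at least $m_c/2$ edges of color $c$ have their end in $B$ at level at most $t$. Then $0\le t\le p$. Let $X$ and $Y$ consist of the vertices of $A$ and of $B$, respectively, at level at most $t$. Property (i) is immediate. An edge of color $c$ in $G[X\cup Y]$ has its end in $B$ at level at most $t-1$, so there are fewer than $m_c/2$ such edges by the minimality of $t$. An edge of color $c$ in $G-(X\cup Y)$ has its end in $B$ at level greater than $t$, so there are at most $m_c/2$ such edges.
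\end{proof}

\subsection{Forms of bounded rank}\label{sec:forms}

The next lemma is used only in the analysis. Let $\F$ be a field of rational functions over $\mathbb{Q}$ that has a separate variable $x_e$ for every edge $e$ of the graphs under consideration. We identify each element of a finite set $P$ with the corresponding unit vector of $\F^P$.

\begin{lemma}\label{lem:forms}
Let $F$ be a colored graph with sides $P$ and $P'$ and at most $\kappa$ colors, and let $r\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $|P|=|P'|+r$. There are an $r$-linear form $\Phi$ on $\F^P$ and a subspace $Z\subseteq\F^P$ of codimension at most $r2^\kappa$ such that:
\begin{itemize}[noitemsep]
\item for $p_1,\dots,p_r\in P$, we have $\Phi(p_1,\dots,p_r)\ne0$ if and only if the $p_i$ are distinct and $F-\{p_1,\dots,p_r\}$ has a colorful perfect matching;
\item $\Phi$ vanishes whenever \emph{one} of its arguments lies in $Z$.
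\end{itemize}
\item Suppose that either $W=P$ and $|P|=|P'|+r+1$, or $W=P'$ and $|P|=|P'|+r-1$. There are $r$-linear forms $\Psi_w$ on $\F^P$, for $w\in W$, and a single subspace $Z\subseteq\F^P$ of codimension at most $(r+1)2^\kappa$ such that:
\begin{itemize}[noitemsep]
\item for $p_1,\dots,p_r\in P$, we have $\Psi_w(p_1,\dots,p_r)\ne0$ if and only if $w,p_1,\dots,p_r$ are distinct and $F-\{w,p_1,\dots,p_r\}$ has a colorful perfect matching;
\item every $\Psi_w$ vanishes whenever \emph{two} of its arguments lie in $Z$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the set of colors. For $I\subseteq K$, let $\Lambda_I$ be the $P\times P'$ matrix whose $(p,p')$ entry is the sum of $x_e$ over the edges $e$ between $p$ and $p'$ that are uncolored or have a color outside $I$. Call $I$ \emph{relevant} if $\Lambda_I$ has rank at least $|P|-r$. Let $Z$ be the intersection of the column spaces of $\Lambda_I$ over all relevant $I$, or $Z=\F^P$ if no $I$ is relevant. The codimension of $Z$ is at most $r2^\kappa$.

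For (a), define
\[
\Phi(z_1,\dots,z_r)=\sum_{I\subseteq K}(-1)^{|I|}\det\,[\,\Lambda_I\mid z_1\ \cdots\ z_r\,].
\]
Take $z_i=p_i\in P$. If two of these vertices coincide, then every determinant is zero. Otherwise the determinant for $I$ equals $\sum_M\epsilon_M\prod_{e\in M}x_e$, where $M$ ranges over the perfect matchings of $F-\{p_1,\dots,p_r\}$ with no color from $I$, and the sign $\epsilon_M=\pm1$ does not depend on $I$. The coefficient of the monomial of $M$ in $\Phi(p_1,\dots,p_r)$ is therefore $\epsilon_M\sum_I(-1)^{|I|}$, where $I$ ranges over the sets of colors missing from $M$. This is $\epsilon_M$ if $M$ is colorful and $0$ otherwise. Distinct matchings have distinct monomials, so the first property follows.

For the second property, note that the determinant is identically zero if $I$ is not relevant. If $I$ is relevant and some $z_i$ lies in $Z$, then $z_i$ is a combination of the columns of $\Lambda_I$, so the determinant is zero as well.

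For (b) with $W=P$, we apply (a) with $r+1$ in place of $r$ and put $\Psi_w(z_1,\dots,z_r)=\Phi(z_1,\dots,z_r,w)$. For (b) with $W=P'$, we define $\Psi_w$ by the formula for $\Phi$, with column $w$ deleted from every $\Lambda_I$, and we keep the subspace $Z$ defined above. The first property follows as before, and the terms with irrelevant $I$ are again identically zero. Suppose that $I$ is relevant and two arguments lie in $Z$. These two arguments and the $|P'|-1$ remaining columns of $\Lambda_I$ are $|P'|+1$ vectors in the column space of $\Lambda_I$. That space has dimension at most $|P'|$, so the determinant is zero.
\end{proof}

\subsection{Joining two sides}\label{sec:one}

The following definition captures the situation at a cut.

\begin{definition}\label{def:junction}
A \emph{junction} of order $r\ge1$ consists of:
\begin{itemize}[noitemsep]
\item two disjoint colored graphs $F_1$ and $F_2$, where $F_s$ has sides $P_s$ and $P_s'$ and its own set of colors;
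\item a set $C$ of \emph{links}, where each link $e$ has an end $p_1(e)\in P_1$ and an end $p_2(e)\in P_2$;
\item subsets $C_1,\dots,C_r\subseteq C$.
\end{itemize}
A tuple $\be=(e_1,\dots,e_r)\in C^r$ is \emph{valid for $F_s$} if $p_s(e_1),\dots,p_s(e_r)$ are distinct vertices of $F_s$ and deleting them leaves a graph with a colorful perfect matching. Validity for $F_s-w$ is defined in the same way.
\end{definition}

We write $\be[i\to g]$ for the tuple obtained from $\be$ by replacing $e_i$ with $g$. Whenever we say that a valid tuple is found, a matching that proves its validity is found too. If $|P_s|=|P_s'|+r$, then each of the following queries about $F_s$ takes one call, by Section~\ref{sec:hubs}.
\begin{itemize}
\item \emph{Box query:} given $D_1,\dots,D_r\subseteq C$, find a valid tuple in $D_1\times\dots\times D_r$ if there is one. We add hubs for $p_s(D_1),\dots,p_s(D_r)$ and solve \cpm.
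\item \emph{Line query:} given an index $i$ and links $e_j$ for all $j\ne i$, find all links $g$ that complete them to a valid tuple when put in position $i$. We add a hub for $\{p_s(e_j)\}$ for each $j\ne i$. Now $P_s$ is the larger side by one vertex, and the call treats all its vertices at once.
\end{itemize}

\begin{lemma}\label{lem:one}
Consider a junction of order $r$ in which each $F_s$ has at most $\kappa$ colors and satisfies $|P_s|=|P_s'|+r$. With $2^{O(r^22^\kappa)}$ calls we can find a tuple in $C_1\times\dots\times C_r$ that is valid for both $F_1$ and $F_2$, or conclude that there is none. Each call is made on $F_1$ or $F_2$ with at most $r+1$ new vertices and some new uncolored edges, and polynomial time is spent between calls.
\end{lemma}

\begin{proof}
We describe a recursive procedure that searches a box $D_1\times\dots\times D_r$. Initially $D_i=C_i$.

Two box queries give a tuple $\be$ in the box that is valid for $F_1$, and a tuple $\bff$ in the box that is valid for $F_2$. If one of them does not exist, we report failure. Otherwise we try to make the tuples equal, one coordinate at a time. For $i=1,\dots,r$, two line queries give the sets
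\[
U_1=\{g\in D_i:\be[i\to g]\text{ is valid for }F_1\},\qquad
U_2=\{g\in D_i:\bff[i\to g]\text{ is valid for }F_2\}.
\]
If some $g$ lies in $U_1\cap U_2$, we replace both $e_i$ and $f_i$ by $g$ and go on to the next $i$. Both tuples stay in the box and stay valid. If this succeeds for every $i$, then $\be=\bff$ and we return this tuple.

If instead $U_1\cap U_2=\emptyset$, we leave the loop and recurse on two boxes: one with $D_i$ replaced by $D_i\setminus U_1$, and one with $D_i$ replaced by $D_i\setminus U_2$. We return a tuple if either of them yields one. The two boxes together cover the current box, so the procedure is correct.

It remains to bound the depth of the recursion. Let $\Phi_s$ and $Z_s$ be given by Lemma~\ref{lem:forms}(a) for $F_s$. For $D\subseteq C$, let $d_s(D)$ be the dimension of the span of $p_s(D)$ in the quotient $\F^{P_s}/Z_s$. The potential
\[
\sum_{i=1}^r\bigl(d_1(D_i)+d_2(D_i)\bigr)
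\]
is at most $2r^22^\kappa$, and no term grows when the box shrinks. Consider the first recursive call and the linear functional
\[
z\mapsto\Phi_1\bigl(p_1(e_1),\dots,p_1(e_{i-1}),\,z,\,p_1(e_{i+1}),\dots,p_1(e_r)\bigr).
\]
It vanishes on $Z_1$ and on $p_1(D_i\setminus U_1)$. It does not vanish on $p_1(e_i)$, and $e_i\in D_i$. Hence $d_1(D_i\setminus U_1)<d_1(D_i)$. In the same way, $d_2(D_i\setminus U_2)<d_2(D_i)$. So the recursion tree is binary and has depth at most $2r^22^\kappa$, and each of its nodes makes at most $2r+2$ calls.
\end{proof}

\subsection{All omitted vertices at once}\label{sec:all}

Line queries need an answer for every omitted vertex, so the induction has to deliver such answers. Running Lemma~\ref{lem:one} once per vertex would cost a factor of $n$ for every color. The next lemma shows that a bounded number of runs is enough.

\begin{lemma}\label{lem:all}
Consider a junction of order $r$ in which each $F_s$ has at most $\kappa$ colors and $|P_1|=|P_1'|+r$. Suppose that either $W=P_2$ and $|P_2|=|P_2'|+r+1$, or $W=P_2'$ and $|P_2|=|P_2'|+r-1$. Say that a tuple in $C_1\times\dots\times C_r$ \emph{serves} $w\in W$ if it is valid for $F_1$ and for $F_2-w$.

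With $2^{O(r^22^\kappa)}$ calls in total we can find, for every $w\in W$, a tuple that serves $w$, or conclude that there is none. Each call is made on $F_1$ or $F_2$ with at most $r+2$ new vertices and some new uncolored edges, and polynomial time is spent between calls.
\end{lemma}

\begin{proof}
We maintain \emph{pools} $Q_i\subseteq C_i$ for $i\in[r]$, initially empty. A tuple in $C_1\times\dots\times C_r$ is \emph{near} if $e_i\in Q_i$ for all but at most one $i$. The algorithm works in rounds of two steps.

\emph{Step 1: mark every vertex that is served by a near tuple.} We go through all indices $i$ and all choices of $e_j\in Q_j$ for $j\ne i$. A line query gives the set $U$ of those $g\in C_i$ that complete this choice to a tuple valid for $F_1$. We then add to $F_2$ a hub for $p_2(U)$ and a hub for each $\{p_2(e_j)\}$ with $j\ne i$. The side containing $W$ is now the larger one by one vertex. So one call finds all $w\in W$ that are served by one of these completions. We mark them and record their tuples.

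\emph{Step 2: look for a tuple that serves an unmarked vertex.} Let $F_2^*$ be $F_2$ with a hub for the set of unmarked vertices of $W$. A tuple is valid for $F_2^*$ if and only if it is valid for $F_2-w$ for some unmarked $w$. The graphs $F_1$ and $F_2^*$ satisfy the size conditions of Lemma~\ref{lem:one}, and we apply that lemma. If it finds no tuple, then no unmarked vertex is served by any tuple, and we stop. If it finds a tuple $\be$, we add $e_i$ to $Q_i$ for every $i$ and begin a new round.

The output is correct whenever the algorithm stops. To bound the number of rounds, let $\Phi$ and $Z_1$ be given by Lemma~\ref{lem:forms}(a) for $F_1$, and let $\Psi_w$ and $Z_2$ be given by Lemma~\ref{lem:forms}(b) for $F_2$. Put $q=(r+1)2^\kappa$ and
\[
V=\F^{P_1}\otimes\F^{P_2},\qquad Z=Z_1\otimes\F^{P_2}+\F^{P_1}\otimes Z_2 .
\]
Since $V/Z\cong(\F^{P_1}/Z_1)\otimes(\F^{P_2}/Z_2)$, the codimension of $Z$ is at most $q^2$. For a link $e$ let $\hat e=p_1(e)\otimes p_2(e)\in V$, and let $V_i=\spn\{\hat e:e\in Q_i\}$.

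\begin{claim}\label{cl:progress}
If Step 2 finds a tuple $\be$, then $\hat e_i\notin V_i+Z$ for some $i$, where $V_i$ refers to the pool before the update.
\end{claim}

\begin{proof}
Let $w$ be an unmarked vertex served by $\be$. Let $\Theta$ be the $r$-linear form on $V$ determined by
\[
\Theta(y_1\otimes z_1,\dots,y_r\otimes z_r)=\Phi(y_1,\dots,y_r)\,\Psi_w(z_1,\dots,z_r).
\]
A tuple $\mathbf g\in C_1\times\dots\times C_r$ serves $w$ if and only if $\Theta(\hat g_1,\dots,\hat g_r)\ne0$. In particular, $\Theta$ vanishes on all near tuples, because $w$ is unmarked.

Moreover, $\Theta$ vanishes whenever two of its arguments lie in $Z$. By multilinearity it suffices to check this when all arguments are simple tensors, and each of the two has its first factor in $Z_1$ or its second factor in $Z_2$. If one of them has its first factor in $Z_1$, then the value of $\Phi$ is zero. Otherwise both have their second factor in $Z_2$, and the value of $\Psi_w$ is zero.

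Suppose now that $\hat e_i=v_i+d_i$ with $v_i\in V_i$ and $d_i\in Z$ for every $i$. Expanding $\Theta(\hat e_1,\dots,\hat e_r)$ and discarding the terms with two or more of the $d_i$, we get
\[
\Theta(\hat e_1,\dots,\hat e_r)=\Theta(v_1,\dots,v_r)+\sum_{i=1}^r\Theta(v_1,\dots,v_{i-1},\,\hat e_i-v_i,\,v_{i+1},\dots,v_r).
\]
Each $v_j$ is a linear combination of vectors $\hat g$ with $g\in Q_j$. So the right-hand side is a linear combination of values of $\Theta$ on near tuples, and it is zero. This contradicts the fact that $\be$ serves $w$.
\cqed\end{proof}

By Claim~\ref{cl:progress}, every round except the last increases $\sum_i\dim\bigl((V_i+Z)/Z\bigr)$. This sum is at most $rq^2$. Hence there are at most $rq^2+1$ rounds, and every pool has at most $rq^2$ elements. In each round, Step 1 makes at most $2r(rq^2)^{r-1}$ calls and Step 2 makes $2^{O(r^22^\kappa)}$ calls. The bound follows.
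\end{proof}

\subsection{The recursion}\label{sec:recursion}

The following theorem implies Theorem~\ref{thm:matching}.

\begin{theorem}\label{thm:cnpm}
\cnpm with $k$ colors can be solved deterministically in time $2^{O(k^22^k)}\cdot n^{O(1)}$.
\end{theorem}

\begin{proof}
Fix a linear order of the colors. Let $G$ be an instance with color set $K$, and let $k=|K|$. If $K=\emptyset$, we run an ordinary matching algorithm for each $w\in B$. Otherwise let $c$ be the first color of $K$. If no edge has color $c$, we report that no $w$ has a solution. In the remaining case we perform three steps.

\emph{Step 1.} We recursively solve $G$ restricted to $K\setminus\{c\}$. A vertex $w$ for which no matching is returned has no solution in $G$ either. To each returned matching we apply Lemma~\ref{lem:cut}. If every application gives a colorful matching, we are done. Otherwise we keep one pair $X,Y$ given by the lemma and put
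\[
L=G[X\cup Y],\qquad R=G-(X\cup Y).
\]
Let $C$ be the set of edges between $Y$ and $A\setminus X$. Since $N(X)\subseteq Y$, the sets $E(L)$, $C$, and $E(R)$ partition $E(G)$. Note that
\begin{equation}\label{eq:sizes}
|Y|=|X|+k\qquad\text{and}\qquad|A\setminus X|=|B\setminus Y|+k-1.
\end{equation}

\emph{Step 2.} We recursively solve two instances with color set $K$. The first is $G$ with all edges outside $L$ made uncolored. The second is $G$ with all edges outside $R$ made uncolored.

\emph{Step 3.} We go through all partitions $K=K_L\cup K_C\cup K_R$ with $K_L\ne K$ and $K_R\ne K$, and through the two choices
\[
(W,r)=(B\setminus Y,\ k)\qquad\text{and}\qquad(W,r)=(Y,\ k-1).
\]
We skip a choice if $|K_C|>r$. In the choices that remain we have $r\ge1$, because $k=1$ forces $K_C=K$.

For each of them we form a junction of order $r$. Its graphs are $L$ restricted to $K_L$ and $R$ restricted to $K_R$; the one that contains $W$ is $F_2$. Its links are the edges of $C$, so the sides $P_1$ and $P_2$ are $Y$ and $A\setminus X$ in the appropriate order. If $K_C=\{c_1,\dots,c_j\}$, then $C_i$ is the set of edges of $C$ of color $c_i$ for $i\le j$, and $C_i=C$ for $i>j$. By~\eqref{eq:sizes}, the size conditions of Lemma~\ref{lem:all} hold, and both graphs have at most $k-1$ colors. We apply that lemma and answer its calls recursively. A tuple that serves $w$, together with its two matchings, forms a colorful perfect matching of $G-w$.

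For each $w\in B$ we output a matching found in Step 2 or Step 3, if there is one.

\begin{claim}
If $G-w$ has a colorful perfect matching, then Step 2 or Step 3 finds one.
\end{claim}

\begin{proof}
Let $M$ be such a matching, and choose one edge of $M$ of each color. Partition $K$ into $K_L$, $K_C$, and $K_R$ according to whether the chosen edge lies in $E(L)$, in $C$, or in $E(R)$. If $K_L=K$ or $K_R=K$, then Step 2 finds a matching for $w$.

Otherwise, observe that $M$ matches $X$ into $Y\setminus\{w\}$, and covers the other vertices of $Y\setminus\{w\}$ by edges of $C$. So $M$ has exactly $r$ edges in $C$, where $r=k$ if $w\notin Y$ and $r=k-1$ if $w\in Y$. In particular $|K_C|\le r$. List these edges, starting with the chosen edges of colors $c_1,\dots,c_j$. The resulting tuple serves $w$ in the corresponding junction, so Step 3 finds a matching for $w$.
\cqed\end{proof}

We turn to the running time. Steps 1 and 3 together make at most $g(k)$ calls, for a nondecreasing function $g(k)=2^{O(k^22^k)}$. Each of these calls has at most $k-1$ colors and no more colored edges than $G$. Let $m_0\ge1$ bound the number of colored edges in the original input, and let $\ell=\lfloor\log_2m_0\rfloor+1$. Define $a_0=1$ and $a_k=\ell\,(g(k)+3)\,a_{k-1}$.

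\begin{claim}\label{cl:count}
Let $1\le m\le m_0$. A call with at most $k$ colors and at most $m$ colored edges leads to at most $a_km$ calls in total, itself included.
\end{claim}

\begin{proof}
We use induction on $k$. The case $k=0$ is clear, and we may assume that the call has exactly $k\ge1$ colors. Consider the binary tree of calls reached from it through Step 2 alone. All of them have the same color set, and hence the same color $c$. Say that a node is \emph{active} if it has an edge of color $c$. An inactive node makes no calls, so we may assume that the root is active.

By Lemma~\ref{lem:cut}(ii), the number of edges of color $c$ at least halves from a node to each child. So the active nodes occupy at most $\ell$ levels. Nodes on one level have pairwise disjoint sets of colored edges. Thus, if $m_\nu$ is the number of colored edges at node $\nu$, then the sum of $m_\nu$ over the active nodes is at most $\ell m$.

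An active node $\nu$ accounts for itself, for at most two inactive children, and, by induction, for at most $g(k)a_{k-1}m_\nu$ calls arising from Steps 1 and 3. This is at most $(g(k)+3)a_{k-1}m_\nu$. Summing over the active nodes proves the claim.
\cqed\end{proof}

We have $a_k=\ell^k\cdot2^{O(k^22^k)}$ and $\ell^k\le k!\,e^{\ell}\le k!\cdot n^{O(1)}$. So the total number of calls is $2^{O(k^22^k)}\cdot n^{O(1)}$. Along a branch of the recursion, the graph grows only when the number of colors drops, and then by at most $k+2$ vertices and their edges. Hence all graphs have size polynomial in $n+k$, and the work done within one call is at most $g(k)\cdot(n+k)^{O(1)}$.
\end{proof}

We record two immediate applications. In \textsc{Conjoining Bipartite Matching}~\cite{Sorge}, the vertices of a bipartite graph are partitioned into classes, and $k$ pairs of classes are given. The task is to find a perfect matching with an edge between the classes of each pair.

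\begin{corollary}\label{cor:conjoining}
The unweighted version of \textsc{Conjoining Bipartite Matching} can be solved deterministically in time $2^{O(k^22^k)}\cdot n^{O(1)}$. So can the problem of finding a perfect matching with at least $k$ distinct colors in a bipartite graph with arbitrarily many edge colors.
\end{corollary}

\begin{proof}
For the first problem, use the $k$ pairs as colors. For the second, map the colors to $[k]$ by each function of a $k$-perfect hash family, which can be constructed deterministically in time $2^{O(k)}\cdot n^{O(1)}$~\cite{AYZ}. In both cases apply Theorem~\ref{thm:matching}.
\end{proof}

\section{Positive results: packing a forest into a forest}\label{sec:forest}

Let $G$ be a forest. We may assume that $H$ is a forest too, with components $H_1,\dots,H_k$. The dynamic programming below is that of~\cite{MP}, rephrased so that it serves both of our algorithms.

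\subsection{Layouts}

Add to $G$ a new vertex $\rho$ adjacent to one vertex of each component, and root the resulting tree $G^+$ at $\rho$. We use the following \emph{pieces}:
\begin{itemize}[noitemsep]
\item for each $h\in[k]$ and $u\in V(H_h)$, the tree $H_h$ rooted at $u$, called a \emph{full piece} of $H_h$;
\item for each ordered pair $(u',u)$ of adjacent vertices of $H$, the component of $H-u'u$ that contains $u$, rooted at $u$, called a \emph{branch};
\item the \emph{empty piece} $\bot$.
\end{itemize}
There are $O(n)$ pieces, and we do not identify isomorphic ones. The \emph{subpieces} of a nonempty piece are the branches rooted at the children of its root. The empty piece has no subpieces.

Let $v\in V(G^+)$ have children $v_1,\dots,v_a$, and let $T$ be a piece with subpieces $T_1,\dots,T_b$. If $b>a$, there is no layout at $(v,T)$. If $b\le a$, a \emph{layout} at $(v,T)$ consists of a permutation $\pi$ of $[a]$ and, for each $i\in[a]$, a layout at $(v_i,T_i')$, where
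\begin{itemize}[noitemsep]
\item $T_i'=T_{\pi(i)}$ if $\pi(i)\le b$, and
\item $T_i'$ is $\bot$ or a full piece if $\pi(i)>b$.
\end{itemize}
Thus a layout assigns a piece and a permutation to every vertex in the subtree of $v$. It \emph{opens} $h\in[k]$ if it assigns a full piece of $H_h$ to some proper descendant of $v$. An index may be opened several times.

\begin{lemma}\label{lem:layout}
There is an embedding of $H$ into $G$ if and only if some layout at $(\rho,\bot)$ opens every $h\in[k]$.
\end{lemma}

\begin{proof}
Take a layout at $(\rho,\bot)$ and a vertex that is assigned a full piece of $H_h$. Follow the subpieces downwards, and map the root of each piece to the vertex it is assigned to. This embeds $H_h$ into $G$. A vertex that is assigned a branch receives it from its parent, so embeddings that start at different vertices have disjoint images. If every $h$ is opened, we keep one such embedding for each $h$.

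Conversely, take an embedding of $H$ into $G$. Root each $H_h$ at the vertex whose image is closest to $\rho$. To the image of each $u\in V(H)$ assign the piece formed by $u$ and its descendants, and to all other vertices assign $\bot$. With suitable permutations this is a layout at $(\rho,\bot)$ that opens every $h$.
\end{proof}

\subsection{The deterministic algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
For $S\subseteq[k]$, let $\phi(v,T,S)$ be true if some layout at $(v,T)$ opens every element of $S$. By Lemma~\ref{lem:layout}, the answer is $\phi(\rho,\bot,[k])$. We compute all values bottom-up.

Fix $v$, $T$, and $S$ with $b\le a$, in the notation above. For $i,j\in[a]$ and $S'\subseteq[k]$, put
\[
\omega_{ij}(S')=
\begin{cases}
\phi(v_i,T_j,S')&\text{if }j\le b,\\[1mm]
\displaystyle\phi(v_i,\bot,S')\ \vee\bigvee_{h\in[k]}\ \bigvee_{T'\text{ full piece of }H_h}\phi(v_i,T',S'\setminus\{h\})&\text{if }j>b.
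\end{cases}
\]
By the definition of a layout, $\phi(v,T,S)$ is true if and only if there are a permutation $\pi$ of $[a]$ and a partition $S=S_1\cup\dots\cup S_a$ such that $\omega_{i,\pi(i)}(S_i)$ is true for every $i$.

We try all possibilities for the family $\{S_1',\dots,S_t'\}$ of nonempty parts of this partition. There are at most $k^k$ of them, and $t\le k$. For each, we build a colored graph with two copies of $[a]$ as its sides and color set $[t]$. It has an uncolored edge $ij$ if $\omega_{ij}(\emptyset)$ is true, and an edge $ij$ of color $c$ if $\omega_{ij}(S_c')$ is true.

A permutation and a partition with these nonempty parts give a colorful perfect matching. Conversely, given a colorful perfect matching, we select one edge $ij$ of each color $c$ and put $S_i=S_c'$, leaving the other parts empty. This is allowed because $\omega_{ij}(S')$ implies $\omega_{ij}(\emptyset)$ for every $S'$.

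Thus each of the $2^k\cdot n^{O(1)}$ values of $\phi$ takes at most $k^k$ applications of Theorem~\ref{thm:matching}, each to a graph of polynomial size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Theorem~\ref{thm:forest} gives a deterministic algorithm compatible with description~\eqref{eq:description}. By Theorem~\ref{thm:mp}, all 11 positive descriptions now have compatible deterministic algorithms, and so does every weaker description. Every other description is stronger than a negative one. A deterministic algorithm for it would give one for that negative description, and hence imply $\mathrm{FPT}=\mathrm{W[1]}$.
\end{proof}

\subsection{The randomized algorithm}

The saving over~\cite{MP} comes from applying inclusion--exclusion once, to the whole dynamic program, rather than solving a separate matching problem at each vertex.

\begin{proof}[Proof of Theorem~\ref{thm:tight}(1)]
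Introduce variables $x_{v,T}$ and $x_{v,i,j}$. For $I\subseteq[k]$, define polynomials $\Pi_I(v,T)$ bottom-up. Put $\Pi_I(v,T)=0$ if $b>a$, and otherwise
\[
\Pi_I(v,T)=x_{v,T}\cdot\det\bigl(x_{v,i,j}\,\Omega_{ij}\bigr)_{i,j\in[a]},
\]
where the empty determinant is $1$ and
\[
\Omega_{ij}=
\begin{cases}
\Pi_I(v_i,T_j)&\text{if }j\le b,\\[1mm]
\displaystyle\Pi_I(v_i,\bot)+\sum_{h\in I}\ \sum_{T'\text{ full piece of }H_h}\Pi_I(v_i,T')&\text{if }j>b.
\end{cases}
\]
Consider a layout that assigns the piece $T(u)$ and the permutation $\pi_u$ to each vertex $u$ of the subtree. Its \emph{term} is
\[
\prod_u\Bigl(\operatorname{sgn}(\pi_u)\;x_{u,T(u)}\prod_i x_{u,i,\pi_u(i)}\Bigr).
\]
Distinct layouts have distinct monomials. Expanding the determinants shows, by induction, that $\Pi_I(v,T)$ is the sum of the terms of those layouts at $(v,T)$ that open only elements of $I$. Therefore
\[
\Pi=\sum_{I\subseteq[k]}(-1)^{k-|I|}\,\Pi_I(\rho,\bot)
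\]
is the sum of the terms of those layouts at $(\rho,\bot)$ that open every $h\in[k]$. By Lemma~\ref{lem:layout}, over any field, $\Pi$ is nonzero if and only if $H$ embeds into $G$.

The degree of $\Pi$ is at most $2|V(G^+)|$. We evaluate $\Pi$ at a random point over a finite field whose size is polynomial in $n$ and at least $4|V(G^+)|$, and accept if the value is nonzero. By the Schwartz--Zippel lemma~\cite{Schwartz,Zippel}, a yes-instance is accepted with probability at least $1/2$. Each of the $2^k$ summands is evaluated in polynomial time, and the space can be reused.
\end{proof}

\section{Hardness results}\label{sec:hardness}

An instance of \textsc{Set Cover} consists of sets $S_1,\dots,S_m\subseteq[N]$ and an integer $t\le m$, and asks whether $t$ of the sets cover $[N]$. The Set Cover Conjecture~\cite{SCC} states that for every $\varepsilon>0$ there is a $d$ such that instances with sets of size at most $d$ cannot be solved in time $O((2-\varepsilon)^N)$. To rule out randomized algorithms, we assume the conjecture for randomized algorithms.

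\begin{lemma}\label{lem:setcover}
Given an instance of \textsc{Set Cover} with $N\ge1$ elements, we can construct in polynomial time an equivalent instance $(H,G)$ of \subiso with the following properties:
\begin{itemize}[noitemsep]
\item $H$ is a forest with $\ccn(H)=N+1$, and
\item $G$ is a tree.
\end{itemize}
\end{lemma}

For fixed $d$ there are only polynomially many sets of size at most $d$. So Lemma~\ref{lem:setcover} immediately implies Theorem~\ref{thm:tight}(2).

\begin{proof}[Proof of Lemma~\ref{lem:setcover}]
For $i\in[N]$, let $J_i$ be a path with $5i$ edges, with $N+1$ new leaves attached to each of its two ends. These ends are the \emph{centers} of $J_i$, and they have degree $N+2$. The \emph{blocker} is the tree formed by a vertex $h$ with $N+3$ leaves and $m-t$ further neighbors, each of which has $N$ leaves of its own. Let $H$ be the disjoint union of $J_1,\dots,J_N$ and the blocker.

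The tree $G$ has a root $g$ with $N+3$ leaves and further children $g_1,\dots,g_m$. Each $g_j$ has children $g_{j,1},\dots,g_{j,N}$. For every $j$ and every $i\in S_j$, we take a copy $J_{j,i}$ of $J_i$ and identify one of its leaves with $g_{j,i}$.

Suppose that $t$ of the sets cover $[N]$. We map $h$ to $g$, and embed the rest of the blocker using the leaves of $g$, the $m-t$ vertices $g_j$ of the unchosen sets, and their children. We map each $J_i$ onto $J_{j,i}$, where $S_j$ is a chosen set that contains $i$. This is an embedding of $H$.

Conversely, take an embedding of $H$ into $G$. Only $g$ has degree at least $N+3$ in $G$, so $h$ is mapped to $g$. Each of the $m-t$ non-leaf neighbors of $h$ has degree $N+1\ge2$, and is therefore mapped to some $g_j$. As $g_j$ also has degree $N+1$, the blocker then uses all children of $g_j$. Call these $m-t$ indices $j$ \emph{blocked}.

The centers of $J_i$ are mapped to vertices of degree at least $N+2$ in $G-g$, that is, to centers of copies. Their images lie below the same $g_j$ and are at distance exactly $5i$. Two centers of different copies below $g_j$ are at a distance congruent to $4$ modulo $5$. So both images lie in one copy, which must be $J_{j,i}$; in particular $i\in S_j$. The image of $J_i$ contains all neighbors of both centers, and one of them is $g_{j,i}$. Hence $j$ is not blocked. The $t$ sets with unblocked indices therefore cover $[N]$.
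\end{proof}

\section{Conclusions}\label{sec:conclusions}

Assuming $\mathrm{FPT}\ne\mathrm{W[1]}$, every question in the framework of Marx and Pilipczuk now has an answer for deterministic algorithms, and it is the answer they obtained with randomization. In particular, packing a forest into a forest does not require an algorithm for \exm.

One would like a deterministic algorithm that matches the optimal bound $2^k\cdot n^{O(1)}$ of Theorem~\ref{thm:tight}, and we fall well short of this. The double exponential in Theorem~\ref{thm:forest} has a single source: the binary branching in Lemma~\ref{lem:one}, whose depth is bounded by a dimension of order $k^22^k$. If that lemma could be proved with $2^{(r+\kappa)^{O(1)}}$ calls, the rest of the argument would give running time $2^{k^{O(1)}}\cdot n^{O(1)}$.

Our method also does not cover the minimum-cost version of \cpm, or the version that asks for exactly one edge of each color. In both, the failure to insert a color need not expose a cut as in Lemma~\ref{lem:cut}. This matters, because a deterministic fixed-parameter algorithm for either version would give one for bipartite \exm parameterized by the number of red edges (see~\cite{KKO} for the exact version). Finally, it remains open whether Theorem~\ref{thm:matching} extends to non-bipartite graphs.

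\end{document}
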